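\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exmp}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sha}{\mathrm{III}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}

\title{Weak Approximation for $0$-cycles on bielliptic and related surfaces}
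\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Colliot-Th\'el\`ene, Sansuc, Kato and Saito predicts that the Brauer group decides which families of local $0$-cycles on a smooth projective variety are global. Assuming the finiteness of Tate--Shafarevich groups, we prove it for quotients $(E'\times D)/\iota$, where $E'$ is an elliptic curve, $D$ is a hyperelliptic curve with a rational Weierstrass point, and $\iota$ acts by a translation on $E'$ and by the hyperelliptic involution on $D$. The curves are subject to explicit genericity conditions. The result holds at all primes and over every number field. When $D$ has genus one the quotient is a bielliptic surface, for which the corresponding statement about rational points is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with set of places $\Omega$, and let $X$ be a smooth projective geometrically connected variety over $F$. The Brauer--Manin obstruction does not in general account for the rational points of $X$, and bielliptic surfaces are the classical place where it fails. Skorobogatov \cite{Sko} found a bielliptic surface with a nonempty Brauer--Manin set and no rational point. Harari \cite{Har} showed that when a bielliptic surface has rational points, they are not dense in its Brauer--Manin set.

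For $0$-cycles no such failure is expected. Write $X_v=X\otimes_FF_v$, and let $\CH_{0,\mathbf A}(X)$ be the product of the groups $\CH_0(X_v)$, where at an infinite place one divides by the norms from $\overline F_v$.

\begin{conj}[\cite{CTS,KS,CT95}, in the form of \cite{Wit}]\label{conjE}
The complex
\[\varprojlim_n\CH_0(X)/n\longrightarrow\varprojlim_n\CH_{0,\mathbf A}(X)/n\longrightarrow\Hom(\Br(X),\Q/\Z)\]
is exact.
\end{conj}

The conjecture holds for a curve whose Jacobian has finite Tate--Shafarevich group (\cite{Sai,CT99}, see also \cite{Wit}). Beginning with Salberger's work on conic bundles \cite{Sal}, it has been proved for many fibrations with rationally connected fibres (\cite{Wit,HW}).

Much less is known for surfaces that are not ruled. Gazaki \cite{Gaz} lifted the $p$-primary part of the adelic Albanese kernel of certain self-products of CM elliptic curves, provided that the curve has a suitable rational point; see \cite{GL,Wil} for later work in this direction. Assuming the finiteness of $\Sha$, Colliot-Th\'el\`ene, Scavia and Skorobogatov \cite{CTSS} proved the Hasse principle for $0$-cycles of degree one on general surfaces $y^2=f_1(x_1)f_2(x_2)$. As for bielliptic surfaces, Creutz \cite{Cre} exhibited a $0$-cycle of degree one on Skorobogatov's example, and their Albanese kernel is studied in \cite{Gaz2}. It is shown in \cite{BGNSST}, again assuming the finiteness of $\Sha$, that their $0$-cycles are controlled by a refined descent obstruction. That obstruction is a priori finer than the one given by $\Br(X)$.

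In this article we prove Conjecture \ref{conjE}, under the same finiteness assumption, for a family of surfaces with $p_g=0$ and $q=1$ that includes bielliptic ones. Let $a,b\in F$, put $c=a^2-4b$, and suppose that $bc\neq0$. Consider the elliptic curves
\[E:\ s^2=u(u^2+au+b),\qquad E':\ s^2=u(u^2-2au+c),\]
and the dual isogenies $\psi:E\to E'$ and $\phi:E'\to E$, whose kernels are generated by $\tau=(0,0)\in E$ and $\tau'=(0,0)\in E'$. Let $f\in F[x]$ be monic of degree $2g+1\geq3$ and discriminant $\Delta\ne0$. Let $D$ be the smooth projective curve $y^2=f(x)$ and let $J$ be its Jacobian. We set
\begin{equation}\label{defX}
X=(E'\times D)/\iota,\qquad \iota(p,(x,y))=(p+\tau',(x,-y)).
\end{equation}
This surface is bielliptic if $g=1$, and has Kodaira dimension one if $g\geq2$.

\begin{ass}\label{generic}
The Galois group of $f$ is $S_{2g+1}$, and $c$ is not a square in $F$. There are finite places $v_1,v_2\nmid2$, at which $a$, $b$ and the coefficients of $f$ are integral, such that
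\[v_1(b)\text{ is odd},\quad v_1(c\Delta)=0,\qquad v_2(\Delta)=1,\quad v_2(bc)=0.\]
\end{ass}

\begin{exmp}
Over $\Q$ one may take $a=1$, $b=3$ and $f=x^3-x-1$, with $v_1=3$ and $v_2=23$. For each $g$, Assumption \ref{generic} holds for a set of integral parameters of density one. The first sentence follows from Hilbert's irreducibility theorem. For the second, a large prime $\ell$ can serve as $v_i$ with probability about $1/\ell$, these events are independent, and $\sum1/\ell$ diverges.
\end{exmp}

\begin{ass}\label{sha}
For every finite extension $K/F$ and every quadratic twist $B$ of $E_K$ or of $J_K$, the $2$-primary part of $\Sha(B/K)$ is finite.
\end{ass}

\begin{theo}\label{main1}
Suppose that Assumptions \ref{generic} and \ref{sha} hold and that $\Sha(E/F)$ is finite. Then Conjecture \ref{conjE} is true for the surface \eqref{defX}.
\end{theo}

For bielliptic $X$ only Tate--Shafarevich groups of elliptic curves are involved. We know of no earlier proof of the conjecture for a family of bielliptic surfaces.

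\subsection*{Global Approximation}
The substance of Theorem \ref{main1} lies in the Albanese kernel $F^2(X)$. There we obtain a sharper statement, in which no completion is taken and all places are matched at once. Let $A=F(\theta)$, where $\theta$ is a root of $f$. For every field $k\supset F$, evaluation of the function $x-\theta$ defines a homomorphism
\[\partial:\CH_0(X_k)\to(A\otimes_Fk)^\times/2.\]

\begin{theo}\label{main2}
Suppose that Assumptions \ref{generic} and \ref{sha} hold. A family $(z_v)\in\prod_{v\in\Omega}F^2(X_v)$ is the image of an element of $F^2(X)$ if and only if there is a $\beta\in A^\times$ with $\partial z_v=\beta$ for all $v$.
\end{theo}

At a place $v\nmid2$ of good reduction, $\partial F^2(X_v)$ contains the unramified subgroup of $H^1(F_v,J[2])$. So infinitely many factors of this product are nonzero.

The global cycles of \cite{Gaz} are products of a torsion point and a rational point. Our next result shows that, in the present setting, the rational point can be replaced by any Selmer class, including one that is nontrivial in $\Sha(J/F)$.

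\begin{cor}\label{maincor}
Keep the hypotheses of Theorem \ref{main2}. Let $\beta\in\Sel_2(J/F)$, and for each $v$ let $Q_v\in J(F_v)$ be any point with Kummer class $\beta$. Then $\beta=\partial z$ for some $z\in F^2(X)$. Moreover there is a torsion class in $\CH_0(E'\times D)$ whose image over $F_v$ is $([O]-[\tau'])\times Q_v$ for every $v$.
\end{cor}

The proof uses both fibrations of $X$. The map $x:X\to\mathbb P^1$ has $2g+2$ double fibres, and its smooth fibres are torsors under $E'$. We first move the given local cycles into a single fibre $T$, over a closed point with residue field $K$, in such a way that $T$ has points everywhere locally. The closed point also provides a $K$-point $Q$ on a quadratic twist of $J$.

A point of $T(K)$ would now finish the proof, but we have no control over $\Sha(E'/K)$. The way around this is that the cycle we want lies in a fibre of the other fibration $X\to E$, and so depends linearly on $Q$. It is therefore enough to find an extension $L/K$ over which $T$ has a suitable point and \emph{from which $Q$ is a norm}. We produce a quadratic extension with both properties by a simultaneous descent on $E$ and $J$.

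\begin{rem}
The first step adapts Salberger's device \cite{Sal} of prescribing the values of a polynomial at the singular fibres. The descent follows Swinnerton-Dyer's method, in the form developed for quadratic twists in \cite{SSD,MR,HS}. In particular the use of a place such as $v_2$ comes from \cite{HS}, and the behaviour of $2$-isogeny Selmer groups under twisting is studied in \cite{Kla}. The criterion for a point to be a norm goes back to Kramer \cite{Kra}. What is new is the reduction of the conjecture to the norm problem above, and the solution of that problem with the local precision required.

Our results have definite limits. They are conditional on the finiteness of $\Sha$, and they require Assumption \ref{generic}. The map $X\to E$ has a section, so they say nothing about the existence of $0$-cycles of degree one on bielliptic surfaces without one. They also do not settle the conjecture for the self-products considered in \cite{Gaz}.
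\end{rem}

\subsection{Notation}
\begin{itemize}
\item From now on $X$ is the surface \eqref{defX}, Assumption \ref{generic} is in force, and $k$ denotes a field containing $F$.
\item For a ring $R$ we write $R^\times/2$ for $R^\times/R^{\times2}$.
\item $N_{k'/k}$ denotes the norm, and also the push-forward of $0$-cycles.
\item $S_{\rm bad}$ is the set of places of $F$ that are infinite or divide $2$, or at which $a$, $b$ or $f$ is not integral, or at which $bc\Delta$ is not a unit.
\item If $w\nmid2$ is a finite place and $y$ has even valuation at $w$, then $(y/w)$ is $1$ if $y$ is a square at $w$, and $-1$ otherwise. Unramified subgroups are denoted by $H^1_{\rm ur}$.
\end{itemize}

\section{Background}

\subsection{Descent and quadratic twists}\label{descent}
We refer to \cite[Chapter X]{Sil} and \cite{Sch} for the following facts. We write $\delta$ for the Kummer map of multiplication by $2$. The $2$-torsion of an abelian variety is identified with that of its quadratic twists.

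The Kummer maps $\kappa:E(k)\to k^\times/2$ of $\phi$ and $\kappa':E'(k)\to k^\times/2$ of $\psi$ are given by the coordinate $u$, with $\kappa(\tau)=b$ and $\kappa'(\tau')=c$. Over a local field their images are exact annihilators of each other for the Hilbert symbol.

Let $k[e]=k[u]/(u^2+au+b)$. Then $H^1(k,E[2])=k[e]^\times/2$, and $\delta$ is given by $u-e$. The sequence $E[\psi]\to E[2]\to E'[\phi]$ induces
\[k^\times/2\longrightarrow k[e]^\times/2\xrightarrow{\ N\ }k^\times/2,\]
and these two maps are adjoint for the Weil pairing. The twist $E^\epsilon$ is obtained by replacing $(a,b)$ with $(\epsilon a,\epsilon^2b)$. On $E^\epsilon$ we have $\delta(\tau)=-\epsilon e$.

Put $M=J[2]$. For $\chi\in k^\times$ let $D^\chi$ be the curve $\chi y^2=f(x)$, with point at infinity $\infty$ and Jacobian $J^\chi$. The group $H^1(k,M)$ is the kernel of the norm $(A\otimes k)^\times/2\to k^\times/2$. If $d\in D^\chi(k)$ is not a Weierstrass point, then
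\begin{equation}\label{xminusT}
\delta([d]-[\infty])=\chi\cdot(x(d)-\theta).
\end{equation}
The permutation module of $S_{2g+1}$ over $\F_2$ is $\F_2\oplus M$. The module $M$ is absolutely simple, and Shapiro's lemma gives $H^1(S_{2g+1},M)=0$ (see also \cite{HS}). A permutation with $r$ cycles, counting fixed points, fixes a subspace of $M$ of dimension $r-1$.

Twisting elements will be supplied by class field theory.

\begin{lem}\label{cft}
Let $K$ be a number field and $\Sigma$ a finite set of places containing the infinite places and those above $2$. Let $\Sigma'\subset\Sigma$ consist of finite places not above $2$. Let $\mathcal P$ and $\mathcal C$ be disjoint sets of places outside $\Sigma$, with $\mathcal P$ finite. Suppose that
\[\prod_{w\in\mathcal P}(y/w)=1\]
for every $y\in K^\times$ that has even valuation outside $\Sigma\setminus\Sigma'$ and is a square at all places of $\mathcal C$. Then there is an $\epsilon\in K^\times$ that is a square at the places of $\Sigma\setminus\Sigma'$, has odd valuation at the places of $\mathcal P$, and has even valuation at all finite places outside $\mathcal P\cup\mathcal C$.
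\end{lem}

\begin{proof}
Let $H$ be the open subgroup of the ideles generated by $K^\times$, the squares, the group $\prod_{w\notin\Sigma\setminus\Sigma'}\mathcal O_w^\times$, and the groups $K_w^\times$ for $w\in\mathcal C$. The characters that vanish on $H$ are the quadratic characters of the elements $y$ in the statement. Hence $H$ contains an idele that is a uniformizer at each place of $\mathcal P$ and is $1$ elsewhere. Write this idele as a product of generators, and let $\epsilon$ be the factor in $K^\times$.
\end{proof}

\subsection{$0$-cycles and symbols}
The isogeny $\phi$ induces the Albanese map $\pi:X\to E$, and the point $\infty\in D$ defines a section $i$ of $\pi$. Thus
\begin{equation}\label{split}
\CH_0(X_k)=i_*\CH_0(E_k)\oplus F^2(X_k),\qquad F^2(X_k)=\ker\pi_*.
\end{equation}

Twisting the \'etale double cover $E'\times D\to X$ by $\chi\in k^\times$ gives a cover
\[q_\chi:T^\chi\times D^\chi\to X_k.\]
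Here $T^\chi$ is the torsor under $E'$ given by the $\phi$-covering of $E$ of class $\chi$. The image of $T^\chi(k)$ in $E(k)$ is $\kappa^{-1}(\chi)$. Every point of $X(k)$ lifts to one of these covers. For $\eta\in k^\times$ there is an $X$-isomorphism from the cover for $\chi\eta^2$ to the cover for $\chi$, which on the second factor is $(x,y)\mapsto(x,\eta y)$.

\begin{defn}
Let $t\in T^\chi(k)$, and view $Q\in J^\chi(k)$ as a divisor class on $D^\chi$. We set
\[\{t,Q\}=q_{\chi*}([t]\times Q)\in F^2(X_k).\]
\end{defn}

The symbol is additive in $Q$. For $t\in T^\chi(k)$ and $Q\in J^\chi(k')$ it satisfies the projection formula $N_{k'/k}\{t,Q\}=\{t,N_{k'/k}Q\}$. The next lemma uses arguments of the kind familiar from work on Bloch's conjecture, cf.\ \cite{BKL,IM}.

\begin{lem}\label{symbols}
\begin{enumerate}
\item $F^2(X_k)$ is generated by the classes $N_{k'/k}\{t,[d]-[\infty]\}$, where $k'/k$ is finite, $\chi\in k'^\times$ and $(t,d)\in(T^\chi\times D^\chi)(k')$.
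\item $4F^2(X_k)=0$.
\item $\{t+\psi(P),Q\}=\{t,Q\}$ for all $P\in E(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $F^2(X_k)$ is the image of $1-i_*\pi_*$, and this projector sends a closed point to a class of the stated form.

(2) The hyperelliptic involution acts on $J^\chi$ as $-1$, so
\begin{equation}\label{sign}
\{t+\tau',Q\}=-\{t,Q\}.
\end{equation}
The divisors $2[t+\tau']$ and $2[t]$ on $T^\chi$ are linearly equivalent. Hence $4\{t,Q\}=0$.

(3) Identify $T^\chi$ with $E'$ by taking $t$ as the origin. The involution $\rho(p)=\psi(P)+\tau'-p$ of $E'$ commutes with translation by $\tau'$. This translation therefore induces a nontrivial involution of $E'/\rho\simeq\mathbb P^1$. Its fixed points are the images of the points with $2p=\psi(P)$. These form the two $\rho$-orbits $\phi^{-1}(P)$ and $\phi^{-1}(P+\tau)$, so both fixed points are $k$-rational. We may thus choose a coordinate $z$ on $E'/\rho$ in which the involution is $z\mapsto-z$.

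The map $\rho\times1$ descends to an involution of $X_k$, again called $\rho$, with field of invariants $k(x,zy)$. After blowing up its isolated fixed points we get a finite flat double cover $\nu$ of a smooth projective $k$-rational surface, and $\nu^*\nu_*=1+\rho_*$. Since $\CH_0$ is a birational invariant, $1+\rho_*$ kills the classes of degree zero on $X_k$. Applied to $\{O,Q\}$ this gives $\{O,Q\}+\{\psi(P)+\tau',Q\}=0$. Now use \eqref{sign}.
\end{proof}

\subsection{Weak Approximation for $0$-cycles}
The divisor of $x-\theta$ on $X_A$ is divisible by $2$, as one sees on the \'etale cover $E'\times D$. So this function defines a class in $H^1(X_A,\mu_2)$. Evaluating the class at closed points and taking norms gives the map $\partial$ of the introduction. Its value at the point $\infty\in D^\chi$ is $\chi$, and hence
\begin{equation}\label{partial}
\partial\{t,Q\}=\delta(Q).
\end{equation}

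\begin{prop}\label{reduction}
Theorem \ref{main2} implies Theorem \ref{main1}.
\end{prop}

\begin{proof}
Lemma \ref{symbols} shows that $F^2(X_{\mathbb C})=0$, because $J(\mathbb C)$ is divisible. By \eqref{split}, $\CH_{0,\mathbf A}(X)$ is then the direct sum of $\CH_{0,\mathbf A}(E)$ and $\prod_vF^2(X_v)$. The second summand is killed by $4$, so it equals its completion.

Take an element of the completed adelic group that is orthogonal to $\Br(X)$. Its image under $\pi_*$ is orthogonal to $\Br(E)$. Since $\Sha(E/F)$ is finite, Conjecture \ref{conjE} holds for $E$, and this image is global. Subtracting its push-forward by $i$ leaves a family $(z_v)\in\prod_vF^2(X_v)$ orthogonal to $\Br(X)$.

Since $X$ is proper, $\partial z_v$ is unramified for almost all $v$. So $(\partial z_v)$ is represented by an idele of $A$. For $\lambda\in A^\times$, the pairing of $(z_v)$ with $\Cor_{A/F}(\lambda,x-\theta)\in\Br(X)$ is the value on this idele of the quadratic character of $\lambda$. All these values are trivial. By class field theory the idele is the product of a square and some $\beta\in A^\times$, and Theorem \ref{main2} applies.
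\end{proof}

\section{Local Results}

\subsection{Local conditions under twisting}
In this subsection $k$ is a finite extension of $F_v$ for a finite place $v\nmid2$.

\begin{lem}\label{kummer}
Let $B$ be an abelian variety over $k$ and let $\epsilon\in k^\times$.
\begin{enumerate}
\item If the N\'eron model of $B$ has connected special fibre and $\epsilon$ has even valuation, then $\delta(B^\epsilon(k))=H^1_{\rm ur}(k,B[2])$. This applies if $B$ has good reduction. It also applies to $J$ if $f$ is integral and $\Delta$ has valuation one.
\item If $B$ has good reduction and $\epsilon$ has odd valuation, then $B^\epsilon(k)/2$ is generated by $B^\epsilon[2](k)$, and $\delta(B^\epsilon(k))\cap H^1_{\rm ur}(k,B[2])=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $B^\epsilon(k^{\rm ur})$ is $2$-divisible, so the image of $\delta$ is unramified. Both groups have order $|B[2](k)|$. If $\Delta$ has valuation one, the model $y^2=f(x)$ of $D$ is regular with geometrically integral special fibre. The component group of $J$ is then trivial \cite[\S9.6]{BLR}.

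(2) Inertia acts on the $2$-primary torsion of $B^\epsilon$ through the nontrivial character attached to $\epsilon$. Hence the $2$-primary torsion of $B^\epsilon(k^{\rm ur})$ is $B^\epsilon[2]$. The group $B^\epsilon(k)/2$ is generated by $2$-primary torsion, which gives the first assertion. No point of order $2$ is divisible by $2$ over $k^{\rm ur}$, which gives the second.
\end{proof}

\begin{lem}\label{isogeny}
Suppose that $a$ and $b$ are integral in $k$. Let $U_k^\epsilon$ and $V_k^\epsilon$ be the images of $\kappa$ and $\kappa'$ for the twists of $E$ and $E'$ by $\epsilon$.
\begin{enumerate}
\item If $bc$ is a unit and $\epsilon$ has even valuation, both groups consist of the classes of units.
\item Let $bc$ be a unit and let $\epsilon$ have odd valuation. If $c$ is not a square, then $U^\epsilon_k=\langle b\rangle$. If $b$ is not a square, then $V^\epsilon_k=\langle c\rangle$.
\item If $b$ has odd valuation, $c$ is a unit and $\epsilon$ has even valuation, then $V^\epsilon_k=1$ and $U^\epsilon_k=k^\times/2$.
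\end{enumerate}
\end{lem}

\begin{proof}
In (1) both groups are unramified and each is the annihilator of the other. Part (2) follows from Lemma \ref{kummer}(2), since $k(E[2])=k(\sqrt c)$ and $k(E'[2])=k(\sqrt b)$.

The hypotheses of (3) are preserved under twisting by a unit, so we may take $\epsilon=1$. Then $a$ is a unit and $c$ is a square. Consider a point of $E':s^2=u((u-a)^2-4b)$ with $u\ne0$. If $(u-a)^2$ had larger valuation than $b$, then $u$ would be a unit and the right side would have odd valuation. So $(u-a)^2$ has smaller valuation than $b$. Then $(u-a)^2-4b$ is a nonzero square, and so is $u$. Thus $V_k^\epsilon=1$, and the rest follows by duality.
\end{proof}

\subsection{Representing local $0$-cycles by polynomials}\label{data}
Now let $v$ be any place of $F$.

\begin{defn}
A \emph{datum} over $F_v$ is a triple $(k,\xi,t)$, where $k/F_v$ is a finite extension, $\xi\in k$ satisfies $f(\xi)\neq0$, and $t\in T^{f(\xi)}(k)$. Put
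\[Q_\xi=[(\xi,1)]-[\infty]\in J^{f(\xi)}(k).\]
The \emph{class} of the datum is $N_{k/F_v}\{t,Q_\xi\}$, its \emph{degree} is $[k:F_v]$, and its \emph{twist} is $f(\xi)\in k^\times/2$. The datum is \emph{null} if $Q_\xi\in4J^{f(\xi)}(k)$.
\end{defn}

The subgroup $4J^\chi(k)$ is open in $J^\chi(k)$, and symbols vanish on it by Lemma \ref{symbols}(2). This has two consequences.

First, data can be perturbed. If $\xi'$ is close to $\xi$, then $f(\xi')=f(\xi)\eta^2$ with $\eta$ close to $1$. The resulting isomorphism of covers sends $(\xi',1)$ to $(\xi',\eta)$. Transporting $t$ along it gives a datum $(k,\xi',t')$ with the same class and twist, which is null if the original one is.

Second, if $T^\chi(k)\ne\emptyset$, any point of $D^\chi(k)\setminus\{\infty\}$ close to $\infty$ gives a null datum with twist $\chi$. Its class is zero, and \eqref{xminusT} shows that $\xi-\theta=\chi$ in $(A\otimes k)^\times/2$.

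\begin{prop}\label{localpoly}
Let $z\in F^2(X_v)$. For every sufficiently large even integer $n$ there are data $(k_j,\xi_j,t_j)$, whose degrees add up to $n$, with the following properties.
\begin{enumerate}
\item Their classes add up to $z$.
\item Among them are null data of degree one with twists $1$ and $b$.
\item The polynomial $G_v(x)=\prod_jN_{k_j/F_v}(x-\xi_j)$ is separable, and $G_v(\theta)=\partial z$ in $(A\otimes F_v)^\times/2$.
\end{enumerate}
\end{prop}

\begin{proof}
In the generators of Lemma \ref{symbols}(1) we may move $d$ off the Weierstrass points without changing the class. As $F^2(X_v)$ is torsion, $z$ is then a sum of classes of data. By \eqref{xminusT} and \eqref{partial}, $\partial z$ is the product of the elements $N_{k_j/F_v}(f(\xi_j)(\xi_j-\theta))$.

For each of these data add a null datum over the same field and with the same twist. For the enlarged family we have $\partial z=\prod_jN_{k_j/F_v}(\xi_j-\theta)$. Add two null data of degree one and twist $b$, which exist because $\kappa(\tau)=b$. Then add null data of degree one and twist $1$ until the total degree is $n$. The product is unchanged, and it equals $G_v(\theta)$ because $n$ is even. A small perturbation makes $G_v$ separable.
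\end{proof}

\section{Constructing global $0$-cycles}

\subsection{A fibre with points everywhere locally}

\begin{defn}\label{admissible}
Let $K/F$ be a finite extension, $\Sigma$ a finite set of places of $K$ containing those above $S_{\rm bad}$, and $\chi\in K^\times$. The triple $(K,\Sigma,\chi)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item The Galois group of $f$ over $K$ is $S_{2g+1}$, and $c$ is not a square in $K$.
\item $\chi$ has even valuation at every place outside $\Sigma$.
\item There are places $w_1,w_1'$ above $v_1$ and $w_2$ above $v_2$, all of local degree one over $F$, such that $\chi$ is a square at $w_1$ and $w_2$ but not at $w_1'$.
\end{enumerate}
The places in (3) are regarded as part of the triple.
\end{defn}

\begin{prop}\label{fibre}
Let $(z_v)\in\prod_vF^2(X_v)$ and $\beta\in A^\times$ satisfy $\partial z_v=\beta$ for all $v$. Let $S_0\subset\Omega$ be finite. Then there are an admissible triple $(K,\Sigma,\chi)$ with $\Sigma$ containing the places above $S_0$, a point $Q\in J^\chi(K)$, and points $t_w\in T^\chi(K_w)$ for $w\in\Sigma$, such that $Q\in4J^\chi(K_w)$ for $w=w_1,w_2$ and
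\begin{equation}\label{localsum}
z_v=\sum_{w|v}N_{K_w/F_v}\{t_w,Q\}\qquad\text{for all }v\in S_0.
\end{equation}
\end{prop}

\begin{proof}
Enlarge $S_0$ to contain $S_{\rm bad}$ and the places where $\beta$ is not a unit. Apply Proposition \ref{localpoly} to each $z_v$ with $v\in S_0$, using a common even integer $n\geq4g+4$.

Choose a place $v_3\notin S_0$ that splits completely in the Galois closure $\widetilde A$ of $A(\sqrt\beta,\sqrt c)$ over $F$. Over $F_{v_3}$ take a single null datum $(k,\xi,t)$ of twist $1$, where $k=F_{v_3}(\xi)$ is unramified of degree $n$. Let $G_{v_3}$ be the minimal polynomial of $\xi$, and put $S=S_0\cup\{v_3\}$. For each $v\in S$ we now have
\[G_v(\theta)=\beta\mu_v^2\quad\text{with }\mu_v\in(A\otimes F_v)^\times.\]

Fix a place $v_0\notin S$ with uniformizer $\varpi$. By strong approximation choose $\mu\in A^\times$ that is close to $\mu_v$ for $v\in S$ and integral outside $S\cup\{v_0\}$. Let $S_1$ be the finite set of places outside $S\cup\{v_0\}$ at which $\mu$ is not a unit. Let $R\in F[x]$ have degree at most $2g$ and satisfy $R(\theta)=\beta\mu^2$. It is integral outside $S\cup\{v_0\}$, because $\Delta$ is a unit there. We look for a polynomial of the form
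\[G=x^{n-2g-1}f+R+fh,\qquad\deg h\leq n-2g-2.\]
Any such $G$ is monic of degree $n$ and has $G(\theta)=\beta\mu^2$. Each $G_v$ has the same form, with $R_v$ close to $R$ and some $h_v$ in place of $h$. We require that
\begin{itemize}
\item $h$ is close to $h_v$ for $v\in S$, and integral outside $S\cup\{v_0\}$;
\item $G'(\theta)$ is a unit of $\mathcal O_v[\theta]$ for $v\in S_1$;
\item $\varpi^{2r}h\equiv h_0\pmod\varpi$ for some large $r$, where $h_0=x^{n-4g-3}f+1$.
\end{itemize}

The second condition is open. It can be met because $h$ contributes $f'(\theta)h(\theta)$ to $G'(\theta)$, where $f'(\theta)$ is a unit and $h(\theta)$ is an arbitrary element of $\mathcal O_v[\theta]$. To meet all three conditions, let $\mathcal U$ be any nonempty open set of adeles away from $v_0$. Strong approximation and the compactness of $\mathbf A_F/F$ give
\[\mathbf A_F=F+(\mathcal U\times\varpi^{-m}\mathcal O_{v_0})\]
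for some $m$. Thus, subject to the first two conditions, the coefficients of $h$ can be prescribed at $v_0$ modulo $\varpi^{-m}$ for a fixed $m$. It suffices to take $2r>m$. We also take $r$ so large that $\varpi^{2r}G\equiv fh_0\pmod\varpi$.

The polynomial $G$ is irreducible over $F_{v_3}$, and hence over $\widetilde A$. Let $\xi$ be a root of $G$ and put
\[K=F(\xi),\qquad\chi=f(\xi),\qquad Q=[(\xi,1)]-[\infty].\]
Let $\Sigma$ be the set of places above $S$. Condition (1) of Definition \ref{admissible} holds because $K$ and $\widetilde A$ are linearly disjoint. For $v\in S$, Krasner's lemma identifies $K\otimes F_v$ with $\prod_jk_j$ in such a way that $\xi$ is close to $(\xi_j)$. Perturbing the data as in \S\ref{data} gives the points $t_w$ and the equality \eqref{localsum}. The null data in Proposition \ref{localpoly}(2) give the places $w_1,w_1',w_2$, with the required properties of $\chi$ and $Q$.

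It remains to check condition (2). Let $v\notin S$. Extend the normalized valuation $v$ to $\overline F_v$, and let $\xi,\theta\in\overline F_v$ be any roots of $G$ and $f$. It is enough to show that $v(\xi-\theta)\in2\Z$. Put $\widetilde G=\varpi^{2r}G$ if $v=v_0$, and $\widetilde G=G$ otherwise. This polynomial is integral at $v$.

If $v(\xi-\theta)<0$, then $v=v_0$, and the Newton polygon of $\widetilde G$ gives $v(\xi)=-2r$. If $v(\xi-\theta)>0$, then $\widetilde G(\theta)$ is not a unit, so $v\in S_1\cup\{v_0\}$. In both of these cases $\widetilde G'(\theta)$ is a unit, and Taylor's formula gives $v(\xi-\theta)=v(\widetilde G(\theta))$. The latter is an even integer, since $\widetilde G(\theta)$ is a unit times a square in the unramified extension $F_v(\theta)$.
\end{proof}

\subsection{Splitting the fibre while keeping $Q$ a norm}

\begin{theo}\label{norm}
Suppose that Assumption \ref{sha} holds. Let $(K,\Sigma,\chi)$ be admissible, let $Q\in J^\chi(K)$, and let $t_w\in T^\chi(K_w)$ for $w\in\Sigma$. After changing $t_{w_1}$ and $t_{w_2}$ if necessary, there are an extension $L/K$ of degree at most two and points $t\in T^\chi(L)$, $Q'\in J^\chi(L)$ such that
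\[N_{L/K}Q'=Q\qquad\text{and}\qquad t\in t_w+\psi(E(L_{\mathfrak w}))\]
for every place $\mathfrak w$ of $L$ above a place $w\in\Sigma$.
\end{theo}

\begin{proof}
The classes $b,c,\Delta,\chi$ are independent in $K^\times/2$. Indeed, comparing $w_1$ and $w_1'$ shows that $\chi$ does not come from $F^\times$. The valuations at $w_1$ and $w_2$ then exclude $b$ and $\Delta$ from any relation, and $c$ is not a square.

Among the places $w\notin\Sigma$ \emph{at which $\chi$ is a square} we single out four types.
\[\begin{array}{c|c|c|c}
\text{type}&(b/w)&(c/w)&\text{Frobenius on the roots of }f\\ \hline
\rm I&1&-1&(2g+1)\text{-cycle}\\
\rm II&-1&1&(2g+1)\text{-cycle}\\
\rm III&-1&-1&(2g+1)\text{-cycle}\\
\rm IV&-1&-1&2g\text{-cycle}
\end{array}\]
At a place of type I, II or III we have $M(K_w)=0$, and hence $H^1(K_w,M)=0$. At a place of type IV the group $H^1_{\rm ur}(K_w,M)$ has order two.

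Let $Y\subset K^\times/2$ be a finite subgroup containing $b,c,\Delta,\chi$. The alternating group on $2g+1$ letters has no nontrivial quotient of $2$-power order. So the Galois group of $K(M,\sqrt Y)/K$ consists of all pairs of a permutation and a character of $Y$ whose value at $\Delta$ is the sign of the permutation. Moreover every Galois $2$-extension of $K$ in this field lies in $K(\sqrt Y)$. By Chebotarev's theorem, a class of $K^\times/2$ that is a square at almost all places of type I, of type II, or of type III lies respectively in
\begin{equation}\label{cheb}
\langle b,\chi,\Delta\rangle,\qquad\langle c,\chi,\Delta\rangle,\qquad\langle bc,\chi,\Delta\rangle.
\end{equation}

\medskip
\textbf{Claim 1:} After changing $t_{w_1}$ and $t_{w_2}$, there is a $2$-covering $Z\to T^\chi\to E$ with the following properties. Each $t_w$ lifts to $Z(K_w)$. The class $\alpha\in K(e)^\times/2$ of $Z$ is trivial at $w_1$ and unramified at $w_2$. The set $\mathcal R$ of places outside $\Sigma$ where $\alpha$ is ramified consists of places of type I.

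\medskip
Choose $t_{w_1}$ and $t_{w_2}$ above $O\in E$, and let $P_w\in E(K_w)$ be the image of $t_w$. The element $\chi$ is a local norm from $K(e)=K(\sqrt c)$ everywhere. For $w\in\Sigma$ this holds because $\chi=N\delta(P_w)$ modulo squares. For $w\notin\Sigma$ it holds because the extension is unramified and $\chi$ has even valuation. So $\chi$ is a global norm, and there is a $2$-covering $Z$ of $E$ that factors through $T^\chi$.

The map $Z\to T^\chi$ is a torsor under $E[\psi]=\mu_2$. Twisting it by $\gamma\in K^\times$ multiplies the class $\alpha$ by $\gamma$. By weak approximation we may twist so that every $t_w$ lifts. Then $\alpha=\delta(P_w)$ at each $w\in\Sigma$. At a place $w\notin\Sigma$ the norm of $\alpha$ has even valuation. Hence, modulo squares, $\alpha$ is a unit there if $w\notin\mathcal R$, and is a unit times a uniformizer $\varpi_w$ of $K_w$ if $w\in\mathcal R$. We assert that
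\begin{equation}\label{recip}
\prod_{w\in\mathcal R}(b/w)=1=\prod_{w\in\mathcal R}(b\chi/w).
\end{equation}

For the first equality, pair $\alpha$ with $\delta(\tau)$. The local Tate pairing vanishes at $w\in\Sigma$, where both classes come from points. It also vanishes outside $\Sigma\cup\mathcal R$, where both are unramified. At $w\in\mathcal R$ it is the Hilbert symbol of $\varpi_w$ and $N\delta(\tau)=b$, by the adjointness noted in \S\ref{descent}. Global reciprocity gives the equality.

For the second, let $H(u)=u(u^2+au+b)$, and consider the ternary quadratic form
\[\chi z_0^2/H'(0)+\Tr_{K(e)/K}\bigl(\alpha z^2/H'(e)\bigr),\qquad(z_0,z)\in K\oplus K(e).\]
For $w\in\Sigma$ choose a point $(u,s)\in P_w+2E(K_w)$ that is not $2$-torsion. Then $u=\chi z_0^2$ and $u-e=\alpha z^2$ for some $(z_0,z)\ne0$ over $K_w$. This vector is isotropic, because the sum of $(u-e_j)/H'(e_j)$ over the three roots $e_j$ of $H$ is zero. Outside $\Sigma\cup\mathcal R$ the form is equivalent to a unimodular one, so it is isotropic. At $w\in\mathcal R$ it is the sum of a unit form of rank one and $\varpi_w$ times a unimodular binary form. Since $N(H'(e))=-bc$, the determinant of this binary form is $-b\chi$ modulo squares. So the form is isotropic at $w\in\mathcal R$ exactly when $(b\chi/w)=1$. A ternary form is anisotropic at an even number of places, and \eqref{recip} follows.

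Now apply Lemma \ref{cft} with $\Sigma'=\{w_2\}$, $\mathcal P=\mathcal R$, and $\mathcal C$ the set of places of type I outside $\mathcal R$. By \eqref{cheb} and the parity condition at $w_2$, the classes $y$ to be tested lie in $\langle b,\chi\rangle$. So the hypothesis of the lemma is \eqref{recip}. Twist $Z$ by the element that it provides. The new set $\mathcal R$ is contained in $\mathcal C$, and nothing changes at the places of $\Sigma\setminus\{w_2\}$. At $w_2$ the new class is unramified and $E$ has good reduction, so $Z(K_{w_2})\ne\emptyset$. We replace $t_{w_2}$ by the image of such a point. This proves Claim 1.

\medskip
Define finite groups
\begin{align*}
U&=\{y\in K^\times/2:\ y\in\kappa(E(K_w))\text{ for }w\notin\mathcal R,\ y\text{ is a square at all }w\in\mathcal R\},\\
V&=\{y\in K^\times/2:\ y\in\kappa'(E'(K_w))\text{ for }w\notin\mathcal R\},\\
W&=\Sel_2(J^\chi/K).
\end{align*}

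\textbf{Claim 2:} There are finite sets $\mathcal P_{\rm I},\mathcal P_{\rm II},\mathcal P_{\rm IV}$ of places of the indicated types, disjoint from $\mathcal R$, with the following properties. The class $\alpha$ is trivial at the places of $\mathcal P_{\rm II}$, and $\delta(Q)$ is trivial at those of $\mathcal P_{\rm IV}$. The localization maps
\[U\to\bigoplus_{w\in\mathcal P_{\rm I}}H^1_{\rm ur}(K_w,\mu_2),\quad V\to\bigoplus_{w\in\mathcal P_{\rm II}}H^1_{\rm ur}(K_w,\mu_2),\quad W\to\bigoplus_{w\in\mathcal P_{\rm IV}}H^1_{\rm ur}(K_w,M)\]
are surjective, with kernels contained in $\langle b,\chi\rangle$, $\langle c\rangle$ and $\langle\delta(Q)\rangle$ respectively.

\medskip
Each eligible place defines a linear form on the relevant $\F_2$-vector space. We shall show that the common kernel of these forms lies in the stated subgroup. It then suffices to choose places whose forms are a basis of the span of all of them.

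Elements of $U$ and $V$ have even valuation at $w_2$. For $U$ the assertion therefore follows from \eqref{cheb}.

For $V$, note that $N\alpha=\chi\notin\langle c\rangle$. Hence the Galois closure of $K(e,\sqrt\alpha)$ over $K$ is dihedral of degree eight, with maximal abelian subfield $K(\sqrt c,\sqrt\chi)$. It meets every field $K(M,\sqrt Y)$ exactly in this subfield. So the conclusion of \eqref{cheb} for type II remains valid if we use only the places where $\alpha$ is trivial. The common kernel thus lies in $V\cap\langle c,\chi\rangle$. By Lemma \ref{isogeny}(3), $c$ and all elements of $V$ are squares at $w_1'$, while $\chi$ is not. So this intersection is contained in $\langle c\rangle$.

For $W$, put $K_1=K(M,\sqrt b,\sqrt c,\sqrt\chi)$. Its Galois group over $K$ is $S_{2g+1}\times(\Z/2)^3$, whose first cohomology with coefficients in $M$ vanishes. So $W$ injects into the group of equivariant homomorphisms $\Gal(\overline K/K_1)\to M$. As $M$ is absolutely simple, the evaluation map $\Gal(\overline K/K_1)\to\Hom(W,M)$ is surjective. Fix $\sigma\in\Gal(\overline K/K)$ that acts on $K_1$ as a Frobenius element of type IV. By multiplying $\sigma$ by an element of $\Gal(\overline K/K_1)$, we can make evaluation at $\sigma$ equal to any linear form $W\to M/(\sigma-1)M=\F_2$. By Chebotarev's theorem every linear form on $W$ that kills $\delta(Q)$ comes from an eligible place. This proves Claim 2.

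\medskip
Apply Lemma \ref{cft} again, now with
\[\Sigma'=\{w_1,w_2\},\qquad\mathcal P=\mathcal R\cup\mathcal P_{\rm I}\cup\mathcal P_{\rm II}\cup\mathcal P_{\rm IV},\]
and with $\mathcal C$ the set of places of type III. A class $y$ to be tested lies in $\langle bc,\chi,\Delta\rangle$ and has even valuation at $w_1$ and $w_2$. So it lies in $\langle\chi\rangle$, and it is a square at every place of $\mathcal P$. We obtain an $\epsilon\in K^\times$ that is a square at the places of $\Sigma\setminus\{w_1,w_2\}$. It has odd valuation exactly at the places of $\mathcal P$ and of a finite set $\mathcal P_{\rm III}$ of places of type III.

\medskip
\textbf{Claim 3:} $\Sel_2(J^{\chi\epsilon}/K)=\langle\delta(Q)\rangle$ and $\Sel_2(E^\epsilon/K)=\langle-\epsilon e,\alpha\rangle$.

\medskip
The local conditions for $J^\chi$ and $J^{\chi\epsilon}$ agree outside $\mathcal P_{\rm IV}$. This is clear where $\epsilon$ is a square and where $H^1(K_w,M)=0$. At the remaining places, including $w_1$ and $w_2$, it follows from Lemma \ref{kummer}(1). In particular $\delta(Q)\in\Sel_2(J^{\chi\epsilon}/K)$.

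Conversely, let $y$ lie in this group. By reciprocity, the sum over $\mathcal P_{\rm IV}$ of the local pairings of $y$ with any element of $W$ is zero. By the surjectivity in Claim 2, $y$ is orthogonal to $H^1_{\rm ur}(K_w,M)$ at each $w\in\mathcal P_{\rm IV}$. So $y$ is unramified at these places, and Lemma \ref{kummer}(2) shows that it vanishes there. Thus $y$ lies in $W$ and in the kernel of localization, which gives $y\in\langle\delta(Q)\rangle$.

Let $U^\epsilon$ and $V^\epsilon$ be the Selmer groups of the twists of $\phi$ and $\psi$ by $\epsilon$. By Lemma \ref{isogeny}, their local conditions agree with those of $U$ and $V$ outside $\mathcal P_{\rm I}\cup\mathcal P_{\rm II}$. At $\mathcal P_{\rm I}$, elements of $U^\epsilon$ must be squares and elements of $V^\epsilon$ are unrestricted. At $\mathcal P_{\rm II}$ the roles are reversed.

Pair $y\in U^\epsilon$ with the elements of $V$. Only the places of $\mathcal P_{\rm II}$ contribute to Hilbert reciprocity, so $y$ has even valuation there by Claim 2. Hence $y\in U$. As $y$ is a square at $\mathcal P_{\rm I}$, we get $U^\epsilon\subset\langle b,\chi\rangle$. Pairing $V^\epsilon$ with $U$ in the same way gives $V^\epsilon\subset\langle c\rangle$. The sequence
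\[V^\epsilon\longrightarrow\Sel_2(E^\epsilon/K)\xrightarrow{\ N\ }U^\epsilon\]
is exact, and its first map is trivial because $c$ is a square in $K(e)$. So the norm embeds $\Sel_2(E^\epsilon/K)$ in $\langle b,\chi\rangle$. The class $-\epsilon e$ of the point $\tau\in E^\epsilon(K)$ has norm $b$, and $\alpha$ has norm $\chi$. It remains to check that $\alpha$ satisfies the local conditions for $E^\epsilon$.
\begin{itemize}
\item At the places of $\Sigma$ this follows from Claim 1, using Lemma \ref{kummer}(1) at $w_2$.
\item At the places of $\mathcal P_{\rm II}$ the class $\alpha$ is trivial by construction.
\item The places of $\mathcal P_{\rm I}\cup\mathcal P_{\rm III}\cup\mathcal P_{\rm IV}$ are inert in $K(e)$. There $\alpha$ is the class of a unit with square norm, so it is trivial.
\item The places of $\mathcal R$ are also inert. There $\alpha/(-\epsilon e)$ is the class of a unit with square norm, so $\alpha=\delta(\tau)$.
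\item At all other places $\alpha$ is unramified and $E^\epsilon$ has good reduction.
\end{itemize}
This proves Claim 3.

\medskip
By Claim 3 the groups $\Sha(E^\epsilon/K)[2]$ and $\Sha(J^{\chi\epsilon}/K)[2]$ have order at most two. Both abelian varieties are Jacobians of curves with a rational point, so their Cassels--Tate pairings are alternating \cite{PS}. By Assumption \ref{sha} these pairings are nondegenerate on the $2$-primary parts. The two groups therefore have even dimension over $\F_2$, and so they vanish. Hence $\alpha\in\delta(E^\epsilon(K))$, and $\delta(Q)=\delta(Q_1)$ for some $Q_1\in J^{\chi\epsilon}(K)$.

Put $L=K(\sqrt\epsilon)$. Over $L$ the class $\alpha$ comes from a point of $E$, so $Z(L)\neq\emptyset$. Let $t\in T^\chi(L)$ be the image of a point of $Z(L)$. For $\mathfrak w$ above $w\in\Sigma$, both $t$ and $t_w$ lift to $Z(L_{\mathfrak w})$. The two lifts differ by a point of $E(L_{\mathfrak w})$, so $t\in t_w+\psi(E(L_{\mathfrak w}))$.

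If $L=K$, take $Q'=Q$. Otherwise regard $\epsilon$ as a quadratic character, and $Q_1$ as a point of $J^\chi(L)$ with $\sigma Q_1=\epsilon(\sigma)Q_1$. Since $\delta(Q)=\delta(Q_1)$, there are $P_0,P_1\in J^\chi(\overline K)$ with
\[2P_0=Q,\qquad2P_1=Q_1,\qquad\sigma P_0-P_0=\epsilon(\sigma)\sigma P_1-P_1\in M\]
for all $\sigma\in\Gal(\overline K/K)$. The point $Q'=P_0+P_1$ satisfies $\sigma Q'=P_0+\epsilon(\sigma)P_1$. So it is defined over $L$, and $N_{L/K}Q'=2P_0=Q$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main2}]
The condition is necessary, since for a global class $z$ we may take $\beta=\partial z$. Conversely, let $(z_v)$ satisfy it, and let $S_0\subset\Omega$ be finite. Apply Proposition \ref{fibre} and then Theorem \ref{norm}. Changing $t_{w_1}$ and $t_{w_2}$ does not affect \eqref{localsum}, because $Q$ is divisible by $4$ at those places. Set
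\[z=N_{L/F}\{t,Q'\}\in F^2(X).\]
For $v\in S_0$, Lemma \ref{symbols}(3) and the projection formula show that the image of $z$ in $F^2(X_v)$ is
\[\sum_{w|v}\sum_{\mathfrak w|w}N_{L_{\mathfrak w}/F_v}\{t,Q'\}
=\sum_{w|v}\sum_{\mathfrak w|w}N_{L_{\mathfrak w}/F_v}\{t_w,Q'\}
=\sum_{w|v}N_{K_w/F_v}\{t_w,Q\}=z_v.\]

To pass from finite sets to all places we use a theorem of Colliot-Th\'el\`ene and Raskind \cite{CTR}: if a smooth projective geometrically connected variety over a number field has $H^2(X,\mathcal O_X)=0$, then the torsion subgroup of $\CH^2(X)$ is finite. This applies to $X$, because $\iota$ acts as $-1$ on $H^1(E',\mathcal O)\otimes H^1(D,\mathcal O)$. By Lemma \ref{symbols}(2) the group $F^2(X)$ is therefore finite. Exhaust $\Omega$ by an increasing sequence of finite sets $S_0$. Some class $z$ occurs for infinitely many of them, and it maps to $z_v$ for every $v$.
\end{proof}

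Theorem \ref{main1} now follows from Proposition \ref{reduction}.

\begin{proof}[Proof of Corollary \ref{maincor}]
Take $\chi=1$ and $z_v=\{O,Q_v\}$. By \eqref{partial} we have $\partial z_v=\beta$ for all $v$, so Theorem \ref{main2} gives a class $z\in F^2(X)$ with these local components. An element of $A^\times$ that is a square everywhere locally is a square, so $\partial z=\beta$. The pull-back $q_1^*z\in\CH_0(E'\times D)$ is torsion. Its image over $F_v$ is $(1+\iota_*)([O]\times Q_v)=([O]-[\tau'])\times Q_v$.
\end{proof}

\end{document}
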